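\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.75cm,vmargin=2.25cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\title{Left exact functors and mirror symmetry for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Gr}{\operatorname{Gr}}
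\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cok}{\operatorname{Cok}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\kapvec}{\boldsymbol{\kappa}}
\newcommand{\wthat}{\operatorname{\widetilde{\mathsf{wt}}}}
\newcommand{\Nstar}{\mathsf{N}_*}
\newcommand{\gvm}{\mathsf{Mon}_{\mathrm{GV}}}
\newcommand{\gvc}{\mathsf{Cone}_{\mathrm{GV}}}
\newcommand{\nom}{\mathsf{Mon}_{\mathrm{NO}}}
\newcommand{\wcone}{\mathsf{Cone}_W}
\newcommand{\fp}{\mathcal{F}}
\newcommand{\funP}{\mathsf{P}}
\newcommand{\olT}{\overline{T}}
\newcommand{\olU}{\overline{U}}
\newcommand{\olz}{\overline{z}}
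\newcommand{\rect}{T^{\square}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ses}[3]{0\lra #1\lra #2\lra #3\lra 0}

\begin{document}

\begin{abstract}
Let $T$ be a reachable cluster tilting object in the Grassmannian cluster category $\CM C$.
Jensen, King and Su proved that, in the $\XX$-cluster chart of $T$, the character of every module $M$ is a generalised flow polynomial with leading exponent $\kapvec(T,M)$.
They also identified the monoid of $g$-vectors with the Newton--Okounkov monoid of this chart, and with the lattice points cut out by the tropicalised Marsh--Rietsch superpotential.

We give a short and elementary proof of these results.
Flow polynomials and the terms of the superpotential both count subfunctors of left exact functors on $\CM C$, and one lemma shows that all such counts obey $\XX$-mutation.
The inequalities arise from asking when a general map in $\add T$ is injective with Cohen--Macaulay cokernel.
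This gives the categorical explanation of them that Jensen, King and Su asked for, and it determines the $g$-vector cone without assuming that $T$ is reachable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

% ===========================================================
\section{Introduction and main results}
% ===========================================================

\subsection{Background}

Fix $0<k<n$ and write $\CC[\Gr(k,n)]=\bigoplus_{r\geq0}L_r$ for the homogeneous coordinate ring of the Grassmannian, generated by the minors $\Delta_I\in L_1$.
This ring is a cluster algebra \cite{Sc}, which Jensen--King--Su \cite{JKS1} categorified as follows.
Put $\ring=\CC[[t]]$, and let $C$ be the $\ring$-algebra of the quiver with vertices $\ZZ_n$ and arrows $x_a\colon a-1\to a$ and $y_a\colon a\to a-1$, subject to
\[
 xy=yx=t,\qquad x^k=y^{n-k}.
\]
The category $\CM C$ consists of the $C$-modules that are free of finite rank over $\ring$.
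For such a module, put $M_0=e_0M$ and $\rk M=\rk_\ring M_0$.
Then $M$ has a character $\Psi_M\in L_{\rk M}$, and the clusters are the sets $\{\Psi_{T_l}\}$ for the reachable cluster tilting objects $T=\bigoplus_{l\in Q_0}T_l$.
In \cite{JKS2}, the same authors introduced the invariant
\[
 \kappa(N,M)=\dim\bigl(\Hom_\ring(N_0,M_0)/\Hom_C(N,M)\bigr).
\]
One summand of $T$ is $T_*=Ce_0$, and the vector $\kapvec(T,M)=(\kappa(T_l,M))_{l}$ lies in the lattice $\Nstar=\{v\in\ZZ^{Q_0}:v_*=0\}$.

Mirror symmetry, in the sense of Rietsch--Williams \cite{RW}, compares two objects attached to the seed of $T$.
On one side, the corresponding $\XX$-seed $G$ has a network chart $\net_G\colon\CC[\Gr(k,n)]\to\CC[\Nstar]$, recalled in \S\ref{sub:net}.
Order $Q_0$ in any way, let $\val_G(f)$ be the lexicographically least exponent of $\net_G(f)$, and put
\[
 \nom(G)=\{(r,\val_G(f)): r\geq0,\ f\in L_r\setminus0\}.
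\]
On the other side is the superpotential of Marsh--Rietsch \cite{MR},
\[
 W=\sum_{i\in\ZZ_n}W_i,\qquad
 W_i=q^{\delta_{i,n-k}}\,\frac{\Delta_{[i+1,i+k-1]\cup\{i+k+1\}}}{\Delta_{[i+1,i+k]}}.
\]
Set $\Psi_{T_*}=1$ and expand $W$ in $q$ and the other variables $\Psi_{T_l}$.
The exponents are linear forms on $(\ZZ\oplus\Nstar)\otimes\RR$, and $\wcone(T)$ is the cone on which they are all non-negative.

\subsection{The mirror theorem}

Every $M\in\CM C$ has a presentation
\begin{equation}\label{eq:pres}
 \ses{T^1}{T^0}{M},\qquad T^0,T^1\in\add T,
\end{equation}
and its \emph{$g$-vector} is $[T,M]=[T^0]-[T^1]\in K(\add T)$.
Let $\gvm(T)$ be the monoid of all $g$-vectors and $\gvc(T)$ the closed cone that it spans.
Define the linear map
\[
 \wthat\colon K(\add T)\to\ZZ\oplus\Nstar\colon[T_l]\mapsto(\rk T_l,\kapvec(T,T_l)).
\]
Write $\Gr_d$ and $\Gr^d$ for the Grassmannians of submodules and of quotients of dimension vector $d$, and $S_a$ for the simple $C$-modules.
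In variables $z_l$, for $l\in Q_0$, put
\[
 W_\XX(T)=\sum_{i\in\ZZ_n}W_{\XX,i}(T),\qquad
 W_{\XX,i}(T)=\sum_{d\neq0}\chi\bigl(\Gr_d\Ext^1(S_{i+k},T)\bigr)z^d.
\]
The following statement collects the main results of \cite{JKS}, namely Theorems~14.1, 14.5, 15.7 and~15.10, together with Corollary~12.10 and Proposition~15.9.

\begin{theorem}[Jensen--King--Su]\label{thm:main}
Let $T$ be a reachable cluster tilting object in $\CM C$ and let $G$ be its $\XX$-seed.
\begin{enumerate}
\item For every $M\in\CM C$,
\[
 \net_G(\Psi_M)=z^{\kapvec(T,M)}\sum_d\chi\bigl(\Gr^d\sHom(T,M)\bigr)z^d,
\]
and hence $\val_G(\Psi_M)=\kapvec(T,M)$.
\item A class $\gamma\in K(\add T)$ is a $g$-vector if and only if
\begin{equation}\label{eq:ineq}
 (\dim U)(\gamma)\geq0\quad\text{for all $i$ and all submodules $U\leq\Ext^1(S_{i+k},T)$.}
\end{equation}
These inequalities are equivalent to $\trop W_\XX(T)(\gamma)\geq0$.
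\item The map $\wthat$ is an isomorphism, its dual transforms $W$ into $W_\XX(T)$, and
\[
 \wthat\gvm(T)=\nom(G)=\wcone(T)\cap(\ZZ\oplus\Nstar).
\]
In particular, $\wthat\gvc(T)=\wcone(T)$.
The slice $r=1$ of this cone is the Newton--Okounkov body of $G$, and is also the closed convex hull of the points $\kapvec(T,M)/\rk M$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

We use three observations.
First, the generating function for subfunctors of a left exact functor on $\CM C$, restricted to $\add T$, obeys $\XX$-mutation (Lemma~\ref{lem:mut}).
This applies both to the right-hand side of (1) and to $W_{\XX,i}$, so each needs to be identified in only one seed.
Second, in the rectangles seed, the subfunctors counted in (1) are the flags in the definition of $\Psi_M$ (Proposition~\ref{prop:rect}).
Third, a map $f$ in $\CM C$ is injective with Cohen--Macaulay cokernel exactly when every $\Ext^1(S_a,f)$ is injective.
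This makes \eqref{eq:ineq} necessary.
A dimension count shows that it is sufficient for clusters of minors, and mutation does the rest.
The same count describes $\gvc(T)$ for every cluster tilting object, with no mutation at all (Corollary~\ref{cor:cone}).
A categorical proof of this kind was asked for in \cite[\S1.8]{JKS}.

\subsection{Earlier work}

In \cite{JKS}, part (1) is obtained by lifting a theorem of Geiss--Leclerc--Schr\"oer \cite[Thm~4]{GLS12} to $\CM C$, relating partition functions to Fu--Keller characters through syzygies, and matching modules with dimer configurations.
Fei \cite{Fei4} has since found a short approach to the syzygy identities, based on the full multiplication formula for cluster characters.
Parts (2) and (3) are proved in \cite{JKS} using bases indexed by components of Lusztig's nilpotent varieties and a comparison of $W$ with Gelfand--Tsetlin patterns.
The equality of the Newton--Okounkov body with the superpotential polytope was first proved in \cite[Thm~16.18]{RW}, using the theta basis of \cite{GHKK}.

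We need none of these tools, and we assume no result of \cite{JKS}.
Apart from the definition of the charts, we quote only the basic facts about $\CM C$ in \S\ref{sub:facts} and Hodge's count of standard monomials.
We keep the strategy of induction along mutations from \cite{RW,JKS}, and the sources of other ideas are given where they are used.
We do not treat the additional results of \cite{JKS} on positroids and the twist.

\subsection{Notation and conventions}

Our conventions are those of \cite{JKS}, where $K(\add T)$ appears as $K(\CM A)$, for $A=\End(T)^{\mathrm{op}}$.
Unadorned $\Hom$ and $\Ext$ are over $C$, and $\sHom$ is $\Hom$ modulo maps that factor through projectives.
Cluster tilting objects are basic and functors are $\CC$-linear.
We regard left and right $A$-modules as contravariant and covariant functors on $\add T$.

A dimension vector is thus an additive function $d$ on objects of $\add T$, or equally a linear form on $K(\add T)$.
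For any such function, $z^d=\prod_lz_l^{d(T_l)}$.
For a non-zero Laurent polynomial $f$, we write $\trop f(\gamma)$ for the minimum of $d(\gamma)$ over the exponents $d$ of $f$.
In a sum over a variety of subfunctors or flags, the locus giving a fixed monomial is counted by its Euler characteristic $\chi$.

% ===========================================================
\section{The category $\CM C$ and the invariant $\kappa$}
% ===========================================================

\subsection{Chains of lattices}

Let $M\in\CM C$.
For $0\leq a\leq n$, use $y^a$ to identify $e_aM$ with a lattice $M_a\subseteq M_0$.
Since $y^n=t^k$, the module $M$ amounts to a chain
\[
 M_0\supseteq M_1\supseteq\dots\supseteq M_n=t^kM_0,\qquad tM_{a-1}\subseteq M_a,
\]
on which $y$ acts by inclusion and $x$ by $t$.
A homomorphism $N\to M$ is an $\ring$-linear map $N_0\to M_0$ sending each $N_a$ into $M_a$.
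Any multiple of $t^k$ does so, and hence $\kappa(N,M)$ is finite.

The rank one modules are the $M_I$, for $k$-subsets $I\subseteq[1,n]$, with chains $t^{h_I(a)}\ring$, where $h_I(a)=|I\cap[1,a]|$.
Hence
\begin{equation}\label{eq:kaprk1}
 \Hom(M_J,M_I)=t^{\kappa(M_J,M_I)}\ring,\qquad
 \kappa(M_J,M_I)=\max_{0\leq a\leq n}\bigl(h_I(a)-h_J(a)\bigr).
\end{equation}
The indecomposable projectives are $P_i=Ce_i\cong M_{[i+1,i+k]}$, with intervals read cyclically.
The submodule $\funP M\leq M$ generated by $M_0$ has chain $t^{\min(a,k)}M_0$, so it is isomorphic to $P_0^{\rk M}$.

\begin{lemma}\label{lem:defect}
For $N\in\CM C$ and an exact sequence $0\to X\to Y\to Z\to0$ in $\CM C$,
\begin{align*}
 \kappa(N,Y)-\kappa(N,X)-\kappa(N,Z)&=\dim\cok\bigl(\Hom(N,Y)\to\Hom(N,Z)\bigr),\\
 \kappa(Y,N)-\kappa(X,N)-\kappa(Z,N)&=\dim\cok\bigl(\Hom(Y,N)\to\Hom(X,N)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
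The functor $M\mapsto\Hom_\ring(N_0,M_0)$ is exact and its subfunctor $\Hom(N,-)$ is left exact.
By the Snake Lemma, the image of $\Hom(N,Y)$ in $\Hom_\ring(N_0,Z_0)$ has codimension $\kappa(N,Y)-\kappa(N,X)$.
This is the first formula, and the second is proved in the same way.
\end{proof}

\subsection{Cluster tilting objects and characters}\label{sub:facts}

We recall the published facts that underlie the statement of Theorem~\ref{thm:main}.

The category $\CM C$ is Krull--Schmidt and Frobenius, and $\Ext^1(M,N)$ is finite dimensional and naturally dual to $\Ext^1(N,M)$ (see \cite{JKS1} and \cite[\S4]{JKS2}).
An object $T$ is \emph{cluster tilting} if $\add T=\{N:\Ext^1(T,N)=0\}$.
Then $C\in\add T$, so a right $\add T$-approximation of $M$ is surjective.
Its kernel is killed by $\Ext^1(T,-)$, which gives \eqref{eq:pres}.
The functor $\Hom(T,-)$ turns any such sequence into a projective resolution.
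Hence $[T,M]$ is well defined and, by Lemma~\ref{lem:defect},
\begin{equation}\label{eq:wt}
 \wthat[T,M]=(\rk M,\kapvec(T,M)).
\end{equation}

Let $T=\olT\oplus T_j$, where $T_j$ is indecomposable and not projective.
The \emph{mutation} of $T$ at $j$ is a cluster tilting object $T'=\olT\oplus T_j^*$, with exact sequences
\begin{equation}\label{eq:exch}
 0\to T_j^*\to E\to T_j\to0,\qquad 0\to T_j\to F\to T_j^*\to0,
\end{equation}
in which $E,F\in\add\olT$ and all four maps are $\add\olT$-approximations.
The quivers of $T$ and $T'$ have no loops or $2$-cycles, and are related by quiver mutation (see \cite[Prop.~4.2]{JKS2} and \cite[\S II.1]{BIRS}).
The absence of loops means that
\begin{equation}\label{eq:noloop}
 \End(N)=\CC\,\mathrm{id}\oplus\{\text{maps factoring through }\add\olT\},\quad\text{for $N=T_j,\,T_j^*$.}
\end{equation}
We keep this notation for a mutation throughout.

Each maximal non-crossing collection of $k$-subsets $I$ gives a cluster tilting object $\bigoplus M_I$, and all of these are mutation equivalent (\cite[Rem.~5.7]{JKS1}, \cite[Thm~1.4]{OPS}).
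The objects in this mutation class are called \emph{reachable}.
In particular, every $M_I$ is a summand of a reachable cluster tilting object.

The character $\Psi_M\in L_{\rk M}$ is defined in \cite[\S9]{JKS1} by homogenising the function that \cite{GLS08} attaches to $M/\funP M$.
Explicitly, evaluate minors on the first $k$ rows of an $n\times n$ matrix, and let $\varepsilon_c(s)$ be the elementary matrix with entry $s$ in position $(c,c+1)$.
Then
\begin{equation}\label{eq:Psi}
 \Psi_M\bigl(\varepsilon_{c_1}(s_1)\cdots\varepsilon_{c_m}(s_m)\bigr)=\sum s_1^{a_1}\cdots s_m^{a_m},
\end{equation}
summed over the flags of submodules $\funP M=M^0\leq M^1\leq\dots\leq M^m=M$ with $M^h/M^{h-1}\cong S_{c_h}^{a_h}$ and $a_h\geq0$.
By \cite[\S9]{JKS1}, $\Psi$ takes direct sums to products and $\Psi_{M_I}=\Delta_I$.
For reachable $T$, the $\Psi_{T_l}$ form a cluster, with exchange relations
\begin{equation}\label{eq:exrel}
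 \Psi_{T_j}\Psi_{T_j^*}=\Psi_E+\Psi_F.
\end{equation}

\subsection{The rectangles cluster tilting object}

For $0\leq i\leq k$ and $0\leq j\leq n-k$, put
\[
 c(ij)=k-i+j,\qquad T_{ij}=M_{[1,k-i]\,\cup\,[c(ij)+1,k+j]}.
\]
If $i=0$ or $j=0$, then $T_{ij}=P_0$.
If $i=k$ or $j=n-k$, then $T_{ij}=P_{c(ij)}$.
Let $\Gamma$ be the set of pairs $ij$ with $i,j\geq1$, which we call boxes.
The labels above form a maximal non-crossing collection \cite[\S4]{RW}, so $\rect=P_0\oplus\bigoplus_{ij\in\Gamma}T_{ij}$ is reachable.

The usual bijection between $k$-subsets and Young diagrams in $\Gamma$ is given by
\[
 \lambda_I=\{ij\in\Gamma:h_I(c(ij))\leq k-i\}.
\]
It takes the label of $T_{ab}$ to the rectangle $\{ij\in\Gamma:i\leq a,\ j\leq b\}$.

\begin{lemma}\label{lem:rect}
For $ij\in\Gamma$, put $u_{ij}(M)=\rk M-\kappa(T_{ij},M)+\kappa(T_{i-1,j-1},M)$.
\begin{enumerate}
\item The vector $u(M_I)$ is the indicator function of $\lambda_I$.
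\item The maps between the $T_{ij}$ are generated, $\ring$-linearly and by composition, by
\[
 1\colon T_{i-1,j}\to T_{ij},\qquad 1\colon T_{i,j-1}\to T_{ij},\qquad t\colon T_{ij}\to T_{i-1,j-1}\qquad(ij\in\Gamma).
\]
\item For $T=\rect$, the map $\wthat$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $h_I-h_J$ weakly decreases at steps in $J$ and weakly increases at the other steps.
So, when $M_J=T_{ij}$, the maximum in \eqref{eq:kaprk1} occurs at $0$, $c(ij)$ or $n$.
Thus $\kappa(T_{ij},M_I)=\max\{0,\,h_I(c(ij))-(k-i)\}$, which gives (1).

(2) By (1), $s=\kappa(T_{ij},T_{ab})$ counts the boxes $(i,j),(i-1,j-1),\dots$ outside the $a\times b$ rectangle.
Hence the listed maps are homomorphisms, and $(i-s,j-s)$ lies in that rectangle or has a zero coordinate.
So the generator $t^s$ of $\Hom(T_{ij},T_{ab})$ is a composite $T_{ij}\to T_{i-s,j-s}\to T_{ab}$ of listed maps.

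(3) The coordinates $(\rk,u)$ differ from $(\rk,\kapvec)$ by a unimodular change.
In them, $P_0$ maps to $(1,0)$, and the $u(T_{ab})$ are the indicator functions of the rectangles.
These form a unitriangular basis of $\ZZ^\Gamma$.
\end{proof}

% ===========================================================
\section{Subfunctors and $\XX$-mutation}
% ===========================================================

Let $T'$ be the mutation of $T$ at $j$, with variables $z'_l$, and let $e_l$ and $f_l$ be the multiplicities of $T_l$ in $E$ and $F$.
Then \emph{$\XX$-mutation} is the field isomorphism $\xi\colon\CC(z')\to\CC(z)$ given by
\[
 \xi(z'_j)=z_j^{-1},\qquad \xi(z'_l)=z_l(1+z_j)^{f_l}(1+z_j^{-1})^{-e_l}\quad(l\neq j).
\]
Write $\olz^{\,d}$ for $z^d$ with its $j$th factor omitted.
For an additive function $d$ on $\add T'$, we have
\begin{equation}\label{eq:xi}
 \xi(z'^{\,d})=\olz^{\,d}\,z_j^{\,d(E)-d(T_j^*)}(1+z_j)^{d(F)-d(E)}.
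\end{equation}

\begin{lemma}\label{lem:mut}
Let $H$ be a covariant left exact functor from $\CM C$ to finite dimensional vector spaces, and fix a subspace $B\subseteq H(C)$.
For each cluster tilting object $T$, put
\[
 Z^T=\sum_U z^{\dim U},
\]
summed over the subfunctors $U$ of $H|_{\add T}$ with $U(C)=B$.
Then $\xi(Z^{T'})=Z^T$.
\end{lemma}

\begin{proof}
We compare the fibres of restriction to $\add\olT$, which contains $C$.
Fix a subfunctor $\olU$ of $H|_{\add\olT}$ with $\olU(C)=B$, and put $d=\dim\olU$.
Using the maps in \eqref{eq:exch}, let $U_-\subseteq H(T_j)$ be the image of $\olU(E)$ and let $U_+\subseteq H(T_j)$ be the preimage of $\olU(F)$.
Since $E\to T_j\to F$ is a map in $\add\olT$, we have $U_-\subseteq U_+$.

Any extension $U$ of $\olU$ to $\add T$ satisfies $U_-\subseteq U(T_j)\subseteq U_+$.
Conversely, every subspace between $U_-$ and $U_+$ defines an extension.
Indeed, maps from $\add\olT$ to $T_j$ factor through $E$, maps from $T_j$ to $\add\olT$ factor through $F$, and \eqref{eq:noloop} then takes care of $\End(T_j)$.
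So the fibre is a union of ordinary Grassmannians, and its contribution to $Z^T$ is
\begin{equation}\label{eq:fibre}
 \olz^{\,d}\,z_j^{\,a}(1+z_j)^{b-a},\qquad a=\dim U_-,\quad b=\dim U_+.
\end{equation}
The same holds for $T'$, using the image $U^*_-$ of $\olU(F)$ and the preimage $U^*_+$ of $\olU(E)$ in $H(T_j^*)$.
Call their dimensions $a^*$ and $b^*$.
By \eqref{eq:xi}, $\xi$ sends the contribution to $Z^{T'}$ to
\begin{equation}\label{eq:fibre2}
 \olz^{\,d}\,z_j^{\,d(E)-b^*}(1+z_j)^{d(F)-d(E)+b^*-a^*}.
\end{equation}
As $H$ is left exact, there are exact sequences
\[
 0\to U^*_+\to\olU(E)\to U_-\to0,\qquad 0\to U_+\to\olU(F)\to U^*_-\to0.
\]
Thus $d(E)=a+b^*$ and $d(F)=a^*+b$, so \eqref{eq:fibre} equals \eqref{eq:fibre2}.
The loci of $\olU$ with fixed $(d,a,b)$ are constructible, and summing over them with weight $\chi$ gives the result.
\end{proof}

\begin{remark}
Forgetting the mutated vertex in this way is the method of Derksen--Weyman--Zelevinsky \cite[Lemma~5.2]{DWZ} for representations of quivers with potential.
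Their mutation theory is applied to Landau--Ginzburg potentials in \cite{LFS}.
Here the modules for $T$ and $T'$ are restrictions of a single functor, so no mutation of representations has to be constructed.
\end{remark}

The tropical form of $\xi$ is the map $\tau\colon K(\add T)\to K(\add T')$ defined, for $\gamma_0\in K(\add\olT)$, by
\[
 \tau\bigl(\gamma_0+m[T_j]\bigr)=
 \begin{cases}
  \gamma_0+m\bigl([E]-[T_j^*]\bigr)&\text{if $m\geq0$,}\\
  \gamma_0+m\bigl([F]-[T_j^*]\bigr)&\text{if $m\leq0$.}
 \end{cases}
\]
It preserves rank.
The reverse mutation swaps $E$ and $F$, and so gives the inverse map.

\begin{lemma}\label{lem:trop}
If $f'$ and $f=\xi(f')$ are non-zero Laurent polynomials, then $\trop f(\gamma)=\trop f'(\tau\gamma)$.
\end{lemma}

\begin{proof}
Allow $\gamma=\gamma_0+m[T_j]$ to be real.
By continuity, we may assume $m\neq0$.
Give $z^d$ the weight $d(\gamma)$, and expand \eqref{eq:xi} as a series in $z_j$ if $m>0$, or in $z_j^{-1}$ if $m<0$.
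It has a unique term of least weight, and this weight is $d(\tau\gamma)$.
Distinct $d$ give distinct such terms, so the terms of least weight in $\xi(f')$ do not cancel.
\end{proof}

% ===========================================================
\section{Flow polynomials and network charts}
% ===========================================================

\subsection{Generalised flow polynomials}

Fix $M\in\CM C$ and consider the exact contravariant functor $V(N)=\Hom_\ring(N_0,M_0)$.
Let $\Flow(T,M)$ be the set of subfunctors $X$ of $V|_{\add T}$ with $X(C)=\Hom(C,M)$.

Such an $X$ contains every map to $M$ that factors through a projective.
Also $X\leq\Hom(-,M)$: if $g\in X(N)$, then $gh$ is a homomorphism for every $h\colon C\to N$, so $g(N_a)\subseteq M_a$ for all $a$.
Thus $\Flow(T,M)$ is the variety of submodules of $\sHom(T,M)$, and
\begin{equation}\label{eq:fp}
 \fp^T_M:=\sum_{X\in\Flow(T,M)}z^{\dim V/X}
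 =z^{\kapvec(T,M)}\sum_d\chi\bigl(\Gr^d\sHom(T,M)\bigr)z^d.
\end{equation}
This is the generalised flow polynomial of \cite[\S6]{JKS}.

\begin{corollary}\label{cor:fpmut}
For every $M\in\CM C$, we have $\xi(\fp^{T'}_M)=\fp^T_M$.
\end{corollary}

\begin{proof}
Since $\funP M$ is projective, every $X\in\Flow(T,M)$ contains $\Hom(-,\funP M)$.
Since $\funP M$ is also injective in $\CM C$, the functor $V/\Hom(-,\funP M)$ is exact.
Its values are finite dimensional, and we let $H$ be its linear dual.
The annihilator of $X$ in $H$ has dimension vector $\dim V/X$.
Apply Lemma~\ref{lem:mut}, taking $B$ to be the annihilator of $\Hom(C,M)$.
\end{proof}

\subsection{Network charts}\label{sub:net}

We recall the charts of \cite[\S\S4,~6]{RW}.
The chart $\net_\square$ of the rectangles seed comes from the following grid network (cf.~\cite{Pos}).
Draw the box $ij$ as the square $[i-1,i]\times[j-1,j]$.
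For $1\leq j\leq n-k$, direct a line from a source labelled $j$ at $(k,j-1)$ to the point $(0,j-1)$.
For $1\leq i\leq k$, direct a line from the point $(i-1,0)$ to a sink labelled $n+1-i$ at $(i-1,n-k)$.

A path from a source to a sink has weight $\prod z_{ij}$, over the boxes on the same side of it as the corner $(k,n-k)$.
A \emph{flow} for $I$ is a family of vertex-disjoint paths from the sources in $I$ to the sinks not in $I$, weighted by the product of their weights.
The algebra map $\net_\square$ sends $\Delta_I$ to the sum of the weights of its flows.
All other charts, including those of other plabic graphs, are obtained from this one by the rule $\xi\circ\net_{G'}=\net_G$ \cite[Lemma~6.15, Rem.~6.17]{RW}.

\begin{proposition}\label{prop:rect}
For every $M\in\CM C$, we have $\net_\square(\Psi_M)=\fp^{\rect}_M$.
\end{proposition}

\begin{proof}
Let $r=\rk M$.
Each $V(T_{ij})$ is $M_0$.
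By Lemma~\ref{lem:rect}(2), an element of $\Flow(\rect,M)$ is an array of lattices $X_{ij}\subseteq M_0$ such that
\begin{itemize}
\item[(a)] $X_{ij}=M_0$, if $i=0$ or $j=0$,
\item[(b)] $X_{ij}=t^{i-k}M_{c(ij)}$, if $i=k$ or $j=n-k$,
\item[(c)] $tX_{i-1,j-1}\subseteq X_{ij}\subseteq X_{i-1,j}\cap X_{i,j-1}$, for $ij\in\Gamma$.
\end{itemize}
Here (a) and (b) say that $X(C)=\Hom(C,M)$, because the projective $T_{ij}$ in (b) is generated by $t^{k-i}$ at the vertex $c(ij)$.
The array contributes $z^w$, where $w_{ij}=\dim M_0/X_{ij}$.

\emph{Arrays are flags.}
Put $\Lambda_{ij}=t^{k-i}X_{ij}$.
By (a), the $\Lambda_{i0}$ and $\Lambda_{0j}$ make up the chain of $\funP M$.
Starting from this chain, run through $\Gamma$ in lexicographic order and, at the box $ij$, replace the lattice in position $c=c(ij)$ by $\Lambda_{ij}$.
Just before this step, the lattices in positions $c-1$, $c$, $c+1$ are $\Lambda_{i,j-1}$, $\Lambda_{i-1,j-1}$, $\Lambda_{i-1,j}$.
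So the step takes a module to a module containing it exactly when
\[
 \Lambda_{i-1,j-1}\subseteq\Lambda_{ij}\subseteq\Lambda_{i,j-1}
 \quad\text{and}\quad t\Lambda_{ij}\subseteq\Lambda_{i-1,j},
\]
which is (c).
Condition (b) says that the last module is $M$.
Thus the variety of arrays is the variety of flags in \eqref{eq:Psi} for the word $(c(ij))_{ij\in\Gamma}$, and the steps have dimensions
\[
 a_{ij}=\dim X_{ij}/tX_{i-1,j-1}=r-w_{ij}+w_{i-1,j-1}.
\]
Put $s_{ij}=z_{ij}z_{i+1,j+1}\cdots$, where the product runs to the edge of $\Gamma$.
Then $z^w=\prod s_{ij}^{\,r-a_{ij}}$.
By \eqref{eq:Psi}, we have $\fp^{\rect}_M=\phi(\Psi_M)$, where $\phi$ is the algebra map defined on $f\in L_r$ by
\[
 \phi(f)=\Bigl(\prod_{ij\in\Gamma}s_{ij}\Bigr)^{r}\;
 f\Bigl(\prod_{ij\in\Gamma}\varepsilon_{c(ij)}(s_{ij}^{-1})\Bigr),
\]
with the matrices multiplied in lexicographic order.

\emph{In rank one, arrays are flows.}
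If $M=M_I$, then $X_{ij}=t^{w_{ij}}\ring$.
By (a) and (c), $w$ vanishes on the axes, weakly increases in $i$ and $j$, and satisfies $w_{ij}\leq w_{i-1,j-1}+1$.
Monotonicity says that each non-empty region $\{w\geq m\}$, for $m\geq1$, is cut off by a path in the network.
The last inequality says that no two of these paths meet at the point $(i-1,j-1)$.
Finally, (b) reads
\[
 w_{kj}=|I\cap[1,j]|,\qquad w_{i,n-k}=|[n+1-i,n]\setminus I|,
\]
so the paths run from the sources in $I$ to the sinks not in $I$.
This is a bijection between arrays and flows for $I$, and the weight of the flow is $z^w$.
Hence $\phi(\Delta_I)=\fp^{\rect}_{M_I}=\net_\square(\Delta_I)$ for all $I$, and so $\phi=\net_\square$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:rect}, Corollary~\ref{cor:fpmut} and induction along mutations, $\net_G(\Psi_M)=\fp^T_M$.
In \eqref{eq:fp}, every $d$ is non-negative and $d=0$ has coefficient $1$, so the least exponent is $\kapvec(T,M)$.
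\end{proof}

\begin{remark}
The two bijections above are explicit instances of known correspondences.
Flag varieties are identified with quiver Grassmannians in \cite[Thm~1]{GLS12}, and submodules with perfect matchings in \cite[\S5]{CKP}.
\end{remark}

% ===========================================================
\section{Inequalities for $g$-vectors}
% ===========================================================

\subsection{General maps in $\add T$}

In this subsection, $T$ is any cluster tilting object.
Write $H_i=\Ext^1(S_{i+k},-)$, and call a map in $\CM C$ an \emph{inflation} if it is injective with cokernel in $\CM C$.
Thus the $g$-vectors are the classes $[T^0]-[T^1]$ of inflations $T^1\to T^0$ in $\add T$.

\begin{lemma}\label{lem:H}
The functors $H_i$ are left exact on $\CM C$ and are killed by $t$. Moreover:
\begin{enumerate}
\item $\dim H_i(M_I)\leq1$ and $\dim H_i(P_a)=\delta_{ia}$;
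\item a map $f$ is an inflation if and only if $H_i(f)$ is injective for all $i$;
\item a subfunctor $U$ of $H_i|_{\add T}$ is non-zero if and only if $U(C)=H_i(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\in\CM C$ we have $\Hom(S_a,N)=0$, which gives left exactness.
As $t$ kills $S_a$, the sequence $0\to N\xrightarrow{t}N\to N/tN\to0$ gives a natural isomorphism
\[
 \Ext^1(S_a,N)\cong\Hom(S_a,N/tN).
\]

(1) The module $M_I/tM_I$ has dimension one at each vertex.
It has $S_a$ in its socle exactly when $a\in I$ and $a+1\notin I$.

(2) A map of free $\ring$-modules is injective with free cokernel exactly when it is injective modulo $t$.
The latter can be tested on the socle.

(3) Every object has an inflation into a projective.
By (2), it follows that $U\neq0$ implies $U(C)\neq0$, and $\dim H_i(C)=1$ by (1).
\end{proof}

\begin{lemma}\label{lem:WX}
We have $\xi(W_{\XX,i}(T'))=W_{\XX,i}(T)$.
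The inequalities \eqref{eq:ineq} are equivalent to $\trop W_\XX(T)(\gamma)\geq0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:H}(3) and Lemma~\ref{lem:mut}, with $B=H_i(C)$.
Exponents of different $W_{\XX,i}$ differ on projectives, so for the second claim it is enough to show that
\[
 \trop W_{\XX,i}(T)(\gamma)=\min\{(\dim U)(\gamma):0\neq U\leq H_i|_{\add T}\}.
\]
By continuity, we may assume that the coordinates of $\gamma$ are linearly independent over $\mathbb{Q}$.
Then all $U$ attaining the minimum have the same dimension vector $d$.
If $U_1$ and $U_2$ attain it, then $U_1\cap U_2\neq0$ by Lemma~\ref{lem:H}(3), and $\dim(U_1\cap U_2)+\dim(U_1+U_2)=2d$.
So $U_1\cap U_2$ also attains it, which forces $U_1=U_2$.
Hence $z^d$ has coefficient $1$.
\end{proof}

\begin{proposition}\label{prop:count}
Every $g$-vector satisfies \eqref{eq:ineq}.
Conversely, $\gamma\in K(\add T)$ is a $g$-vector if
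\begin{equation}\label{eq:strong}
 d(\gamma)\geq\dim\Gr_dH_i(T)
\end{equation}
for all $i$ and all $d\neq0$ such that $\Gr_dH_i(T)$ is non-empty.
\end{proposition}

\begin{proof}
If $f\colon T^1\to T^0$ is an inflation and $U$ is a subfunctor of $H_i|_{\add T}$, then $U(T^1)\to U(T^0)$ is injective, by Lemma~\ref{lem:H}(2).
This gives \eqref{eq:ineq}.

For the converse, write $\gamma=[T^0]-[T^1]$, and let $\mathcal{H}$ be the finite dimensional space $\Hom(T^1,T^0)/t\Hom(T^1,T^0)$.
A non-zero $v\in H_i(T^1)$ generates the subfunctor
\[
 U_v(N)=\{H_i(f)v:f\in\Hom(T^1,N)\}.
\]
Fix $i$ and $d$.
The lines $\CC v$ with $\dim U_v=d$ form a locally closed set, which maps to $\Gr_dH_i(T)$ with fibres of dimension at most $d(T^1)-1$.
For each such line, the $f\in\mathcal{H}$ with $H_i(f)v=0$ form a subspace of codimension $d(T^0)$.
So the $f$ that kill some such line form a constructible set of codimension at least
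\[
 d(T^0)-\bigl(d(T^1)-1\bigr)-\dim\Gr_dH_i(T)\ \geq\ 1.
\]
There are finitely many pairs $(i,d)$, so a general $f$ makes every $H_i(f)$ injective.
It is then an inflation.
\end{proof}

\begin{corollary}\label{cor:cone}
For every cluster tilting object $T$, the inequalities \eqref{eq:ineq} define $\gvc(T)$.
If all the $T_l$ have rank one, then every integral solution is a $g$-vector.
\end{corollary}

\begin{proof}
In the rank one case, each $\Gr_dH_i(T)$ has at most one point, by Lemma~\ref{lem:H}(1), so \eqref{eq:strong} is the same as \eqref{eq:ineq}.
In general, let $b$ be the largest dimension of these Grassmannians.
If $\gamma$ is an integral solution of \eqref{eq:ineq}, then $m\gamma+b[T]$ satisfies \eqref{eq:strong} for every $m\geq1$.
Dividing by $m$ and letting $m\to\infty$ gives $\gamma\in\gvc(T)$.
The cone defined by \eqref{eq:ineq} is rational polyhedral, so it is spanned by such $\gamma$.
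\end{proof}

\subsection{Mutation of $g$-vectors}

\begin{lemma}\label{lem:gmut}
The map $\tau$ restricts to a bijection $\gvm(T)\to\gvm(T')$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that $\tau$ takes $g$-vectors to $g$-vectors.
Let $\gamma$ be the class of an inflation $f\colon T^1\to T^0$.
Suppose that $T_j$ is a summand of both terms, and add to $f$ a general scalar multiple of the composite $T^1\to T_j\to T^0$ of projection and inclusion.
The result is still injective modulo $t$, and its component $T_j\to T_j$ is invertible, so it splits off.
Repeating this, we may assume that $T_j$ occurs in at most one term, say with multiplicity $m$.
Let $M=\cok f$.

Suppose that $T^0=Y\oplus T_j^m$, with $Y,T^1\in\add\olT$.
The kernel of $Y\oplus E^m\to T^0\to M$ is an extension of $T^1$ by $(T_j^*)^m$, which splits because $T'$ is rigid.
We obtain
\[
 \ses{T^1\oplus(T_j^*)^m}{Y\oplus E^m}{M}.
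\]
Suppose instead that $T^1=Y\oplus T_j^m$, with $Y,T^0\in\add\olT$.
The pushout of $f$ along $T^1\to Y\oplus F^m$ is an extension of $(T_j^*)^m$ by $T^0$, which again splits.
We obtain
\[
 \ses{Y\oplus F^m}{T^0\oplus(T_j^*)^m}{M}.
\]
In both cases, $[T',M]=\tau\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:WX}, we must show that $\gvm(T)$ is the set of integral $\gamma$ with $\trop W_\XX(T)(\gamma)\geq0$.
For $T=\rect$, this is Corollary~\ref{cor:cone}.
Under mutation, the first set transforms by $\tau$, by Lemma~\ref{lem:gmut}, and so does the second, by Lemmas~\ref{lem:WX} and~\ref{lem:trop}.
\end{proof}

\begin{remark}
The count in Proposition~\ref{prop:count} is of the kind used for general representations by Schofield \cite{Sch} and Crawley-Boevey \cite{CB}, and for general presentations by Fei \cite{Fei1}.
For quivers with potential, under a finiteness hypothesis, Fei also describes $g$-vector cones by means of boundary representations (see \cite{Fei3}).
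The uniqueness argument in Lemma~\ref{lem:WX} is the one for vertices of Newton polytopes of F-polynomials \cite{Fei2}.
The mutation rule for indices is due to Dehy--Keller \cite{DK} for rigid objects and to Plamondon \cite{Pl} for generic ones.
\end{remark}

% ===========================================================
\section{The superpotential and Newton--Okounkov bodies}
% ===========================================================

\subsection{The two superpotentials}

Let $T$ be reachable and put $p_N=\Psi_N/\Psi_{P_0}^{\rk N}$.
The function field $\mathbb{F}$ of $\CC^*\times\Gr(k,n)$ is freely generated by $q$ and the $p_{T_l}$, for $l\neq*$.
The monomial substitution dual to $\wthat$ is
\[
 \theta_T\colon\quad q\mapsto z^{\rk},\qquad p_{T_l}\mapsto z^{\kappa(T_l,-)}.
\]
It defines a field isomorphism $\mathbb{F}\to\CC(z)$ if and only if $\wthat$ is an isomorphism of lattices, since a birational homomorphism of tori is an isomorphism.

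\begin{lemma}\label{lem:theta}
For every reachable $T$, the map $\theta_T$ is an isomorphism, and $\xi\circ\theta_{T'}=\theta_T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}(3) and induction, we may assume that $\theta_T$ is an isomorphism.
It is then enough to check that $\xi\circ\theta_{T'}$ and $\theta_T$ agree on the generators given by $T'$.
We apply Lemma~\ref{lem:defect} to the sequences \eqref{eq:exch}.

If $d=\rk$, or $d=\kappa(T_l,-)$ with $l\neq j$, then $d(E)=d(T_j)+d(T_j^*)=d(F)$.
So $\xi(z'^{\,d})=z^d$ by \eqref{eq:xi}, as required.

If $d=\kappa(T_j^*,-)$, then rigidity of $T_j^*$ gives $d(E)=d(T_j)+d(T_j^*)$, while \eqref{eq:noloop} gives $d(F)=d(E)+1$.
So $\xi\theta_{T'}(p_{T_j^*})=z^d(1+z_j)$.
Similarly, rigidity of $T$ and $T'$ and \eqref{eq:noloop} give
\[
 \kappa(E,T_l)=\kappa(T_j,T_l)+\kappa(T_j^*,T_l)=\kappa(F,T_l)-\delta_{jl}
 \quad\text{for all $l\in Q_0$.}
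\]
By \eqref{eq:exrel}, we therefore have $\theta_T(p_{T_j^*})=\theta_T\bigl((p_E+p_F)/p_{T_j}\bigr)=z^d(1+z_j)$ as well.
\end{proof}

\begin{proposition}\label{prop:W}
For every reachable $T$ and every $i$, we have $\theta_T(W_i)=W_{\XX,i}(T)$.
\end{proposition}

\begin{proof}
Let $P_i^\diamond$ be the rank one module labelled by $[i+1,i+k-1]\cup\{i+k+1\}$.
Its chain differs from that of $P_i$, up to scaling, only at the vertex $i+k$, and there is an exact sequence $0\to P_i\to P_i^\diamond\to S_{i+k}\to0$.
For $N\in\CM C$, this gives a natural exact sequence
\begin{equation}\label{eq:diamond}
 0\to\Hom(P_i^\diamond,N)\to\Hom(P_i,N)\to H_i(N)\to\Ext^1(P_i^\diamond,N)\to0.
\end{equation}

By Lemmas~\ref{lem:WX} and~\ref{lem:theta}, it is enough to treat one reachable $T$ for each $i$.
Choose one with $P_i^\diamond$ as a summand, so that the last term of \eqref{eq:diamond} vanishes on $\add T$.
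Then $H_i|_{\add T}$ is generated by $H_i(P_i)$, so it has no proper non-zero subfunctor, by Lemma~\ref{lem:H}(3).
Thus $W_{\XX,i}(T)=z^{\dim H_i}$.

For $N\in\add T$, compute the codimension of $\Hom(P_i^\diamond,N)$ in $\Hom_\ring((P_i)_0,N_0)$ in two ways, passing through $\Hom(P_i,N)$ or through $\Hom_\ring((P_i^\diamond)_0,N_0)$.
Since $\dim e_0S_{i+k}=\delta_{i,n-k}$, we get
\[
 \dim H_i(N)+\kappa(P_i,N)=\kappa(P_i^\diamond,N)+\delta_{i,n-k}\rk N.
\]
As $W_i=q^{\delta_{i,n-k}}p_{P_i^\diamond}/p_{P_i}$, this says that $\theta_T(W_i)=z^{\dim H_i}$.
\end{proof}

\begin{remark}
For any $T$, the image of $\Hom(P_i,-)$ in \eqref{eq:diamond} is the least non-zero subfunctor of $H_i|_{\add T}$, so it is the simple functor at $P_i$.
Hence the non-zero submodules of $H_i(T)$ correspond to the submodules of $\Ext^1(P_i^\diamond,T)$, and so to the quotients of its dual.
Writing $z_i$ for the variable of $P_i$, we obtain
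\[
 W_{\XX,i}(T)=z_i\sum_d\chi\bigl(\Gr^d\Ext^1(T,P_i^\diamond)\bigr)z^d.
\]
This is the form of the potential in \cite[Thm~15.10]{JKS}, and the same correspondence gives the other form of the inequalities stated there.
\end{remark}

\subsection{Newton--Okounkov monoids}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:W}, $\wthat$ is an isomorphism whose dual transforms $W$ into $W_\XX(T)$.
Part (2) then gives
\[
 \wthat\gvm(T)=\wcone(T)\cap(\ZZ\oplus\Nstar).
\]

Now fix $r$.
By part (1) and \eqref{eq:wt}, $\wthat$ embeds the set of $g$-vectors of rank $r$ in $\{r\}\times\val_G(L_r\setminus0)$.
The latter set has at most $\dim L_r$ elements, because functions with distinct least exponents are linearly independent.
So it remains to find $\dim L_r$ distinct $g$-vectors of rank $r$.
By Lemma~\ref{lem:gmut}, we may take $T=\rect$.

By Hodge's theorem \cite{Ho}, $\dim L_r$ is the number of chains $\lambda_{I_1}\subseteq\dots\subseteq\lambda_{I_r}$.
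For such a chain, let $M=M_{I_1}\oplus\dots\oplus M_{I_r}$.
By Lemma~\ref{lem:rect}(1), $u_{ij}(M)$ counts the diagrams in the chain that contain $ij$.
These numbers determine the chain and, by \eqref{eq:wt}, depend only on $[\rect,M]$.
So distinct chains give distinct $g$-vectors, and $\wthat\gvm(T)=\nom(G)$.

It follows that the points $\val_G(f)/\deg f$ and the points $\kapvec(T,M)/\rk M$ both form the set of rational points in the slice $r=1$ of $\wcone(T)$.
Taking closed convex hulls completes the proof.
\end{proof}

\begin{remark}
Two further results of \cite{JKS} for $\CM C$ follow at once.
By the count just made, choosing one module $M$ for each $g$-vector gives a basis $\{\Psi_M\}$ of $\CC[\Gr(k,n)]$.
Also, suppose that $T_j$ does not occur in both terms of \eqref{eq:pres}.
Then $[T',M]=\tau[T,M]$, by the proof of Lemma~\ref{lem:gmut}.
Applying Lemma~\ref{lem:trop} to $\theta_{T'}(p_{T_j^*})$ gives the tropical $\mathbb{A}$-mutation rule
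\[
 \kappa(T_j,M)+\kappa(T_j^*,M)=\min\{\kappa(E,M),\,\kappa(F,M)\}.
\]
\end{remark}

\begin{remark}
The identities for $\kappa$ in Lemmas~\ref{lem:defect} and~\ref{lem:theta} go back to \cite[\S6]{JKS2} and \cite[\S12]{JKS}.
The use of standard monomials in the rectangles seed follows \cite[\S11]{JKS}.
Choosing, for each boundary term of a potential, a seed in which it is a monomial is the idea of optimised seeds from \cite{GHKK}.
\end{remark}

\end{document}
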